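\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BSk}{\operatorname{BSk}_\kappa}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AHA}{\dot H_\kappa}
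\newcommand{\DAHA}{\ddot H_\kappa}

\title[HDHF without completion]{Higher-dimensional Heegaard Floer homology without completion and Cherednik's inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 53D40; Secondary 20C08.}

\begin{document}

\begin{abstract}
We prove the conjecture of Honda, Tian and Yuan that the higher-dimensional Heegaard Floer homology of cotangent fibers of a surface of positive genus is the braid skein algebra over polynomials in $\hbar$. Over the same ring, the conormal bundle of an essential simple closed curve realizes every module induced from the affine Hecke algebra. On the torus we obtain Cherednik's inner product as a count of holomorphic triangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of positive genus. Honda, Tian and Yuan \cite{HTY} identified the wrapped higher-dimensional Heegaard Floer homology (HDHF) of $\kappa$ cotangent fibers of $T^*\Sigma$ with the braid skein algebra of Morton and Samuelson \cite{MS}. For the torus this is the double affine Hecke algebra $\DAHA$. Modules coming from conormal bundles were studied by Reisin-Tzur \cite{RT} and by Gao, Reisin-Tzur, Tian and Yuan \cite{GRTY}. The main theorem of \cite{GRTY} concerns the conormal bundle of a homotopically nontrivial simple closed curve $\alpha$, equipped with one particular character $\varphi$ of the affine Hecke algebra $\AHA$. It identifies the resulting HDHF group with a braid skein module, which on the torus is the polynomial representation $P_\kappa$.

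These isomorphisms hold after tensoring with $\Z\llbracket\hbar\rrbracket$. The variable $\hbar$ records the Euler characteristic of a holomorphic curve, and a priori curves of every genus contribute. The later results \cite{HKTY1,HKTY2} on surfaces and orbifolds are also formal. Over power series one cannot give $\hbar$ a nonzero numerical value. It is conjectured in \cite[Conjecture 1.7]{HTY} that the algebra and its isomorphism are defined over $\Z[\hbar]$. The analogue for a disk was established by direct computation in \cite{TY}.

In this paper we remove the completion. Put $R=\Z[\hbar,c^{\pm1}]$ and let $\bq\subset\Sigma$ consist of $\kappa$ points. Our first result proves the conjecture.

\begin{theorem}\label{thm-algebra}
The product on $HW(T^*_\bq\Sigma)$ and the evaluation map $\cF$ of \cite{HTY} are finite counts of curves. Over $R$, the map
\[
\cF\colon HW(T^*_\bq\Sigma)\to\BSk(\Sigma,\bq)
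\]
is an isomorphism of algebras.
\end{theorem}

Fix $\kappa$ points $\bp_0\subset\alpha$. The group $HW(T^*\Sigma,\bq,\alpha,\bp_0)$ of \cite{GRTY} remembers the braids that holomorphic curves trace on the conormal bundle of $\alpha$, so it is a right $\AHA$-module. The algebra $\AHA$ also acts on the skein module $\BSk(\Sigma,\bq,\bp_0)$ of braids from $\bq$ to $\bp_0$, through a collar of $\alpha$.

\begin{theorem}\label{thm-module}
The group $HW(T^*\Sigma,\bq,\alpha,\bp_0)$ and its module structures are defined over $R$, and there is an isomorphism of $(\BSk(\Sigma,\bq),\AHA)$-bimodules
\[
HW(T^*\Sigma,\bq,\alpha,\bp_0)\cong\BSk(\Sigma,\bq,\bp_0).
\]
Hence HDHF with coefficients in any left $\AHA$-module $V$ is the induced module $\BSk(\Sigma,\bq,\bp_0)\otimes_{\AHA}V$.
\end{theorem}

\begin{corollary}\label{cor-main}
Put $\hbar=s-s^{-1}$.
\begin{enumerate}
\item $HW(T^*\Sigma,\bq,\alpha,\bp_0)^\varphi\cong\BSk(\Sigma,\bq,\alpha)$ as modules over the braid skein algebra, with coefficients in $\Z[s^{\pm1},c^{\pm1}]$. For $\Sigma=T^2$ this module is $P_\kappa$.
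\item $\BSk(\Sigma,\bq,\bp_0)$ is free over $R$ and over $\AHA$, and $\BSk(\Sigma,\bq,\alpha)$ is free over $\Z[s^{\pm1},c^{\pm1}]$.
\end{enumerate}
\end{corollary}

Tensoring (1) with $\Z\llbracket\hbar\rrbracket$ gives \cite[Theorem 1.1 and Corollary 1.2]{GRTY}. For the torus, (2) is the PBW theorem for $\DAHA$. In higher genus we know only of formal versions \cite{Et,HTY}.

In \cite{GRTY} Cherednik's inner product $\langle-,-\rangle$ on $P_\kappa$ is described by skeins, and it is asked whether it can be realized in Floer theory. We give such a realization. Let $\Sigma=T^2$ and work over $\Q(s,c)$. Let $\beta_\lambda$ denote $\kappa$ disjoint curves parallel to $\alpha$, chosen as in Section \ref{sec-torus}, whose conormal bundles carry rank one local systems with holonomies $\lambda_1,\dots,\lambda_\kappa\in\Q(s,c)^\times$. Let $\bk\in HW^0(\beta_\lambda,\bq)$ be the class of the shortest chords to a nearby configuration $\bq$. A dot denotes the triangle product.

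\begin{theorem}\label{thm-pairing}
The map $f\mapsto\bk\cdot f$ induces an isomorphism
\[
P_\kappa\Big/\sum_i(Y_i-\lambda_i)P_\kappa\;\cong\;HW^0(\beta_\lambda,\alpha)^\varphi .
\]
This space is zero unless $\lambda$ is the eigenvalue of a nonsymmetric Macdonald polynomial $E_\mu$. In that case it is a line, and $f\mapsto\bk\cdot f$ is a nonzero multiple of $\langle f,E_\mu\rangle$. For $\lambda_i=s^{\kappa+1-2i}$ we have $\bk\cdot1\neq0$ and
\[
(\bk\cdot g^*)\cdot f=\langle f,g\rangle\;\bk\cdot1\qquad(f,g\in P_\kappa),
\]
where $g^*\in\DAHA$ is obtained from $g$ by inverting $s$, $c$ and $X_1,\dots,X_\kappa$.
\end{theorem}

The proofs have two ingredients. The first is a bound for the genus of an HDHF curve which is linear in its energy (Theorem \ref{thm-genus}). For closed curves, genus bounds were obtained by Doan and Walpuski \cite{DW} and, in quadratic form, by Zhang \cite{Zh}. The angular form that we use, and its pointwise estimate, appear in \cite[Section 2]{Zh}. We integrate it over a fiber product and adapt it to Lagrangian boundary conditions and strip-like ends.

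Finiteness is not enough, since a map of $\Z[\hbar]$-modules which is bijective modulo $\hbar$ need not be surjective. The second ingredient is to cut geodesics into short pieces and to compute products of the pieces up to terms of smaller action, in the spirit of the triangularity argument of Abbondandolo and Schwarz \cite{AS}. We take the analysis of the moduli spaces of fixed Euler characteristic from the literature, and state what we use in Proposition \ref{prop-found}. Our curves have only transverse corners, so the gluing at a clean corner in \cite[Section 3.2]{GRTY} is not needed.

\vspace{.15in}
\noindent{\em Further directions:}
\begin{itemize}
\item Theorem \ref{thm-genus} also applies when $\Sigma=S^2$ or $\alpha$ is contractible. The complexes then have nonzero differentials, and we do not compute them.
\item Theorem \ref{thm-pairing} replaces one copy of $\alpha$ by parallel curves. It remains open to define a group with all $\kappa$ sheets on the conormal bundle of $\alpha$ on both sides.
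\end{itemize}

\section{Braid skein modules}

This section fixes notation and rewrites the module of \cite{GRTY} as an induced module.

\subsection{Braid skein algebras}
A \emph{configuration} on a surface is a subset with $\kappa$ elements. A \emph{braid} is a path of configurations, up to homotopy with fixed endpoints. We compose paths from left to right. Fix $\star\in\Sigma\setminus\alpha$. Configurations and braids on $\Sigma$ are always required to avoid $\star$.

\begin{definition}[{\cite{MS,HTY}}]
For an oriented surface $L$, let $\BSk(L,\bp,\bp')$ be the $R$-module spanned by braids from $\bp$ to $\bp'$, modulo the HOMFLY relation
\begin{equation}\label{eq-skein}
\gamma_+-\gamma_-=\hbar\,\gamma_0 .
\end{equation}
For $L=\Sigma$ we also impose the marked point relation: a small loop of one strand around $\star$ can be removed at the cost of a factor $c^2$. We write $\BSk(L,\bp)$ when $\bp=\bp'$.
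\end{definition}

Let $\Pi(\bq,\bq')$ be the set of $\kappa$-tuples of homotopy classes of paths in $\Sigma$ joining $\bq$ bijectively to $\bq'$. Modulo $\hbar$, strands pass freely through each other. Since $\pi_2(\Sigma)=0$, one braid for each element of $\Pi(\bq,\bq')$ gives a $\Z[c^{\pm1}]$-basis of $\BSk(\Sigma,\bq,\bq')/\hbar$. By \cite[Theorem 1.4]{HTY}, the algebra $\BSk(\Sigma,\bq)\otimes_{\Z[\hbar]}\Z\llbracket\hbar\rrbracket$ is isomorphic to a Floer complex, which is a free module. As braids are invertible, it follows that
\begin{equation}\label{eq-torsion}
\BSk(\Sigma,\bq,\bq')\otimes_{\Z[\hbar]}\Z\llbracket\hbar\rrbracket\text{ has no $\hbar$-torsion.}
\end{equation}

\begin{lemma}\label{lem-inj}
A map from a free $\Z[\hbar]$-module to a module without $\hbar$-torsion is injective if it is injective modulo $\hbar$.
\end{lemma}
\begin{proof}
Divide a nonzero element of the kernel by the largest possible power of $\hbar$. The result is still in the kernel, and is nonzero modulo $\hbar$.
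\end{proof}

\subsection{Induced modules}
Give $\Sigma$ a flat or hyperbolic metric for which $\alpha$ is a geodesic, and identify vectors with covectors. Let $N=T^*_\alpha\Sigma$ be the conormal bundle. For $a>0$ the map
\[
\varpi_a\colon N\to\Sigma,\qquad p\mapsto\exp(-ap),
\]
is a covering which fixes $\alpha$. We orient $N$ so that $\varpi_a$ preserves orientation.

The algebra $\AHA=\BSk(N,\bp_0)$ is the affine Hecke algebra, and is free over $R$. The braid group of the annulus $N$ is generated by the half twists $T_i$ of neighboring points of $\bp_0$ and by the braid $\rho$ which slides each point along $\alpha$ to the next one. Shrinking a braid towards $\alpha$ and applying $\varpi_a$ defines a homomorphism $\iota\colon\AHA\to\BSk(\Sigma,\bp_0)$. The character of \cite{GRTY} is
\[
\varphi\colon\AHA\to\Z[s^{\pm1},c^{\pm1}],\qquad T_i\mapsto s,\quad\rho\mapsto1 .
\]

The module $\BSk(\Sigma,\bq,\alpha)$ of \cite{GRTY} is spanned over $\Z[s^{\pm1},c^{\pm1}]$ by braids from $\bq$ whose endpoints are free to slide on $\alpha$. Besides the two relations above it has the corner relation, by which a half twist of neighboring endpoints acts as $s$.

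\begin{lemma}\label{lem-induced}
$\BSk(\Sigma,\bq,\alpha)\cong\BSk(\Sigma,\bq,\bp_0)\otimes_{\AHA}\varphi$.
\end{lemma}
\begin{proof}
The space of configurations in $\alpha$ is connected, and its fundamental group is generated by $\rho$. So a braid ending on $\alpha$ is the same as a braid $\eta$ ending at $\bp_0$, up to $\eta\sim\eta\rho$. The corner relation reads $\eta T_i=s\eta$.
\end{proof}

\section{A genus bound}

The result of this section holds in every dimension. Let $(X,\omega)$ be a symplectic manifold, $Q\subset X$ a compact set, and $L\subset X$ a properly embedded Lagrangian, possibly empty. Fix a metric on $X$ for which $L$ is totally geodesic.

Let $S$ be a disk with boundary punctures, equipped with a conformal metric. Assume that $S$ is the union of a compact part $S_0$ and of finitely many disjoint flat strips $I\times[0,1]$, where $I$ is an interval and $I\times\{0,1\}\subset\partial S$. Let $J$ be an almost complex structure on $S\times X$ for which the projection to $S$ is holomorphic and whose restrictions $J_z$ to the fibers are $\omega$-compatible. We consider $J$-holomorphic maps
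\[
u=(\pi,v)\colon\dot F\to S\times X,
\]
where $\dot F$ is a compact Riemann surface $F$ with some boundary points removed, $\pi$ is a $\kappa$-fold branched cover, and $v$ converges at the punctures. Put $E(u)=\int|dv|^2$.

\begin{theorem}\label{thm-genus}
For every $A>0$ there is a constant $C=C(X,Q,L,\kappa,A)$ with the following property. Suppose that $v(\dot F)\subset Q$, that $S_0$ has area at most $A$, and that $J$ has $C^1$-norm at most $A$ over a fixed neighborhood of $Q$. Suppose that on each component of $\partial S$ the $\kappa$ points $v(\pi^{-1}(z))$ are either
\begin{enumerate}
\item[(i)] always at mutual distance at least $1/A$, or
\item[(ii)] always distinct points of $L$,
\end{enumerate}
and that every strip has a side of type (i). Then
\[
\kappa-\chi(F)\le C\,(1+E(u)).
\]
\end{theorem}

\begin{proof}
Below, $C$ denotes constants depending only on $X,Q,L,\kappa,A$.

\emph{Step 1: an angular form} (compare \cite[Section 2]{Zh}). Choose $\delta<1/(3A)$ so small that $\xi(x,x')=\exp_x^{-1}(x')$ is smooth for $x\in Q$ and $d(x,x')\le2\delta$, and is tangent to $L$ if moreover $x,x'\in L$. Give $S\times X\times X$ the almost complex structure $\hat J$ for which both projections to $S\times X$ are holomorphic. We regard $\xi$ as a section of the Hermitian bundle whose fiber at $(z,x,x')$ is $(T_xX,J_z)$, with the real inner product $\langle\cdot,\cdot\rangle=\omega(\cdot,J_z\cdot)$.

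Cover $Q$ by finitely many open sets, each with a frame of a Lagrangian subbundle of $TX$ which equals $TL$ along $L$. The Gram--Schmidt process for $\langle\cdot,\cdot\rangle$ turns these into unitary frames. Patch the corresponding flat connections by a partition of unity on $X$. We obtain a unitary connection $\nabla$ which preserves $TL$ over $\{x\in L\}$. Its connection matrices and its curvature $\Omega$ involve at most first derivatives of $J$, so they are bounded by $C$.

Along the diagonal $\Delta=\{x=x'\}$, the derivative $\nabla\xi$ sends a tangent vector $(\dot z,\dot x,\dot x')$ to $\dot x'-\dot x$. This map is complex linear. Hence
\begin{equation}\label{eq-dbar}
|\nabla_V\xi+J_z\nabla_{\hat JV}\xi|\le C|\xi|\,|V|
\end{equation}
for all tangent vectors $V$. Away from $\Delta$ put $n=\xi/|\xi|$ and $\vartheta_0=\langle\nabla n,J_zn\rangle$. Let $P$ be the orthogonal projection onto $(\mathbb Cn)^\perp$, and put $n_1=P\nabla_Vn$ and $n_2=P\nabla_{\hat JV}n$. The component of $\nabla n$ in $\mathbb Cn$ is a real multiple of $J_zn$, so
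\begin{align*}
d\vartheta_0(V,\hat JV)&=\langle\Omega(V,\hat JV)n,J_zn\rangle+2\langle J_zn_1,n_2\rangle\\
&=\langle\Omega(V,\hat JV)n,J_zn\rangle+|n_1|^2+|n_2|^2-|n_1+J_zn_2|^2 .
\end{align*}
Since $P\nabla n=P\nabla\xi/|\xi|$, inequality \eqref{eq-dbar} gives $|n_1+J_zn_2|\le C|V|$. Let $\vartheta=f(d(x,x'))\vartheta_0$, where the cutoff $f$ takes values in $[0,1]$, equals $1$ on $[0,\delta/2]$ and vanishes on $[\delta,\infty)$. The form $\vartheta_0$ is bounded where $f'\ne0$. Therefore, over $Q\times Q$ and away from $\Delta$,
\begin{equation}\label{eq-angular}
d\vartheta(V,\hat JV)\ge-C|V|^2 .
\end{equation}

\emph{Step 2: the fiber product.} Let $G$ be the normalization of the closure of
\[
\{(w,w')\in\dot F\times\dot F\mid\pi(w)=\pi(w'),\ w\neq w'\}.
\]
It has degree $\kappa(\kappa-1)$ over $S$ and degree $\kappa-1$ over each copy of $\dot F$. The map $\hat u(w,w')=(\pi(w),v(w),v(w'))$ is $\hat J$-holomorphic. Let $Z=\hat u^{-1}(\Delta)$.

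Near a point where $\pi(w)=w^e$, the curve $G$ has the $e-1$ branches $w'=\zeta w$ with $\zeta^e=1\ne\zeta$. Each contains a point of $Z$ at $w=0$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq-RH}
\kappa-\chi(F)\le\#Z .
\end{equation}

By (i) and (ii), $Z$ misses $\partial G$. Far out in each end the two points are more than $\delta$ apart, since the end has a side of type (i). By \eqref{eq-dbar}, the section $\hat u^*\xi$ locally satisfies $|\bar\partial(\hat u^*\xi)|\le\mathrm{const}\cdot|\hat u^*\xi|$. Every component of $G$ has boundary, so the similarity principle shows that $Z$ is finite. It also shows that at each point of $Z$ the leading Taylor term of $\hat u^*\xi$ is holomorphic, of some order $k\ge1$. The integral of $\hat u^*\vartheta$ over a small circle around that point therefore tends to $2\pi k$.

The form $\hat u^*\vartheta$ vanishes far out in the ends. It also vanishes along $\partial G$. Over an arc of type (i) this is because of the cutoff. Over an arc of type (ii), both $n$ and its derivative along the boundary lie in $TL$, which is orthogonal to $J_zn$. Let $G_\delta\subset G$ be the set where $d(v(w),v(w'))\le\delta$. Stokes' theorem and \eqref{eq-angular} give
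\begin{equation}\label{eq-Stokes}
2\pi\,\#Z\le-\int_{G\setminus Z}\hat u^*d\vartheta\le C\int_{G_\delta}|d\hat u|^2\le C\big(\operatorname{area}(G_\delta)+E(u)\big),
\end{equation}
where the area form is pulled back from $S$.

\emph{Step 3: the area of $G_\delta$.} The part over $S_0$ has area at most $\kappa^2A$. In a strip, consider a segment $\{\tau\}\times[0,1]$ without branch values. Its preimage in $\dot F$ consists of $\kappa$ arcs, whose images under $v$ have endpoints more than $3\delta$ apart on the side of type (i). If all these images have length less than $\delta$, then no point of $G_\delta$ lies over the segment. Otherwise $\int|\partial_tv|^2dt\ge\delta^2$ on one of the arcs. The set of such $\tau$, over all strips, has measure at most $E(u)/\delta^2$. Thus $\operatorname{area}(G_\delta)\le\kappa^2(A+E(u)/\delta^2)$. Together with \eqref{eq-RH} and \eqref{eq-Stokes} this proves the theorem.
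\end{proof}

\section{The Floer interpretation over polynomials}

We first show that the Floer operations are defined over $R$. We then compute their leading terms and prove Theorems \ref{thm-algebra} and \ref{thm-module}.

\subsection{The Floer homology}
On $T^*\Sigma$ put $\theta=p\,dq$ and $\omega=d\theta$. Let $\pr$ be the projection to $\Sigma$, and let $\phi^a$ be the geodesic flow, generated by $\frac12|p|^2$. The Hamiltonians of \cite{HTY,GRTY} include a potential to make the chords nondegenerate. In our metric they already are, and we take the potential to be zero.

A \emph{tuple at time $a$} is a Lagrangian $\phi^a(T^*_B\Sigma)$, where $B\subset\Sigma\setminus\{\star\}$ has $\kappa$ components. Until Section \ref{sec-torus}, $B$ is a configuration $\bq$, and we write $T^a_\bq=\phi^a(T^*_\bq\Sigma)$. We use pairwise transverse sequences $L_0,\dots,L_m$, $m\le3$, of tuples at strictly decreasing times, except that $L_m$ may instead be $\Sigma$ or $N$. We regard $N$ as being at time $0$.

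A \emph{generator} for a pair in such a sequence is a set $\bx$ of $\kappa$ intersection points which uses each component of a tuple exactly once. If the times are $a>b$, each $x\in\bx$ gives a geodesic $\pr\phi^{-t}(x)$, with $t$ running from $a$ down to $b$. The \emph{action}
\[
\cA(\bx)=\tfrac12(a-b)\sum_{x\in\bx}|x|^2
\]
is the total energy of these geodesics. The pair $(T^a_\bq,\Sigma)$ has the single generator $\bq$, of action $0$. The generators for $(T^a_\bq,N)$ are the configurations $\bp\subset N$ with $\varpi_a(\bp)=\bq$. The generators for $(T^a_\bq,T^b_{\bq'})$ are indexed by $\Pi(\bq,\bq')$. All of these have degree $0$ \cite{HTY,GRTY}. Each pair has finitely many generators below any given action.

If $L_1$ is a tuple, let $CF(L_0,L_1)$ be the free $R$-module on the generators. For $L=\Sigma$ or $N$ put
\[
CF(L_0,L)=\bigoplus_{\text{generators }\bp}\bp\otimes\BSk(L,\bp,\bp_0).
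\]

We use $\omega$-compatible almost complex structures which preserve the contact planes of $\{|p|=r\}$ for all large $r$. This class contains the structures of contact type, and it is invariant under $\phi^a$ and under fiberwise scaling. Each complex comes with a generic path $J_t$ in this class, its \emph{strip datum}. Over the disks $D_m$ with $m+1$ boundary punctures we choose generic split structures $j\oplus J_z$ which extend the strip data and are consistent with gluing.

Let $\mathcal M^\chi(\bx_1,\dots,\bx_m,\bx_0)$ be the space of holomorphic maps $u=(\pi,v)\colon\dot F\to D_m\times T^*\Sigma$ with $\chi(F)=\chi$, such that $\pi$ is a $\kappa$-fold branched cover, $v$ maps the boundary over the $i$-th arc to $L_i$, and $v$ is asymptotic to the inputs $\bx_1,\dots,\bx_m$ and the output $\bx_0$. For $m=1$ we divide by translation. When $L_m$ is $\Sigma$ or $N$, let $\partial u$ be the boundary on $L_m$, run from $\bx_0$ to $\bx_m$. The \emph{weight} of $u$ is
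\[
\pm\,c^{2\langle u,\star\rangle}\,\hbar^{\kappa-\chi}\,[\partial u],
\]
where the last factor is absent if $L_m$ is a tuple. The operation $\mu^m$ is the weighted count of rigid curves, with $[\partial u]$ multiplying the skein factor of the last input on the left.

We recall the integer $\langle u,\star\rangle$ from \cite[Section 5]{HTY}. To each boundary arc of $\pr\circ v$ coming from a tuple at time $a$, attach its track under $\pr\circ\phi^{-t}$, $0\le t\le a$. The boundary of the resulting $2$-chain consists of the geodesics of the $\bx_i$, of $\pr(\partial u)$, and of paths in the sets $B$. Then $\langle u,\star\rangle$ is its multiplicity at $\star$. A geodesic through $\star$ is first pushed slightly to its left.

The next statement is the analytic input. It is taken from \cite{CHT} when $L_m$ is a tuple, from \cite[Section 6]{HTY} when $L_m=\Sigma$, and from \cite[Section 3]{GRTY} when $L_m=N$. The last two cases rest on the work of Ekholm and Shende \cite{ES1,ES2}.

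\begin{proposition}\label{prop-found}
Fix $\chi$ and the asymptotics, and put $d=|\bx_0|-\sum_{i\ge1}|\bx_i|+m-2$. For generic data and $d\le1$, the space $\mathcal M^\chi$ is an oriented manifold of dimension $d$.
\begin{enumerate}
\item If $d=0$, it is finite, and each $\partial u$ is a braid.
\item If $d=1$, then $\partial u$ is a braid for all but finitely many $u$. The ends of $\mathcal M^\chi$ correspond to broken curves with two rigid levels and to curves with one boundary node on $L_m$. The nodal ends are in bijection with the crossing changes of $\partial u$ in $\mathcal M^{\chi+1}$. The weight of each such end cancels the jump of the weight at the crossing change, by \eqref{eq-skein}. The weight is otherwise locally constant.
\end{enumerate}
Statement (2) also holds for the union of the spaces with $d=0$ over a generic path of data with fixed strip data.
\end{proposition}

We make two comments on conventions. First, a component on which $v$ is constant cannot be perturbed by split structures. It is a disk, and its linearized operator on a fixed domain is injective by the energy identity. In our applications this operator has index $0$, so the component is regular. Second, signs are normalized so that \eqref{eq-skein} holds on $N$ for the orientation chosen above. Reversing that orientation amounts to twisting by the sign of the permutation. The spin structure on $N$ is fixed in Lemma \ref{lem-equivariant}.

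\begin{proposition}\label{prop-finite}
For given inputs, the spaces of dimension at most $1$ in Proposition \ref{prop-found} are empty for all but finitely many $(\bx_0,\chi)$. Consequently $\mu^1$ is a differential over $R$, and $\mu^2$ induces an associative product on cohomology which depends only on the three strip data.
\end{proposition}
\begin{proof}
On a tuple at time $a$ we have $\theta=d(\frac a2|p|^2)$, and $\theta$ vanishes on $\Sigma$ and $N$. By Stokes' theorem,
\begin{equation}\label{eq-energy}
0\le\int v^*\omega=\sum_{i\ge1}\cA(\bx_i)-\cA(\bx_0).
\end{equation}
This leaves finitely many outputs.

Let $r$ be a generic number, larger than $|p|$ at all asymptotic points and so large that all $J_z$ preserve the contact planes of $\{|p|=r\}$. We apply the argument of \cite[Lemma 7.2]{AbS} to the part of the curve where $|p|\ge r$. Its boundary arcs on the $L_i$ contribute zero to $\int v^*\theta$, because the primitives above are constant on $\{|p|=r\}$. Along the rest of its boundary $v^*\theta\le0$. So this part has zero energy and is empty. Hence all the curves lie in one compact set, whatever $\chi$ is. On that set $E(u)\le C\int v^*\omega$ is bounded.

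Arcs labeled by tuples are of type (i) in Theorem \ref{thm-genus}. A nonempty space of dimension at most $1$ contains a curve whose remaining arc, if there is one, is of type (ii). The two sides of an end or of a gluing neck lie on different arcs, so one of them is of type (i). By consistency, a single constant $A$ serves for all the disks $D_m$, and also along a compact path of data. Theorem \ref{thm-genus} now bounds $\kappa-\chi$.

The identities follow by adding the weights of the ends in Proposition \ref{prop-found}(2) over all $\chi$. The sums are finite, so the identities hold without completion.
\end{proof}

We write $\mu^2$ as a dot. The weighted count of triangles with $L_2=\Sigma$ is the map
\[
\cF\colon CF(T^a_\bq,T^b_{\bq'})\to\BSk(\Sigma,\bq,\bq'),\qquad \bx\cdot(\bq'\otimes\eta)=\bq\otimes\cF(\bx)\eta .
\]
Associativity gives $\cF(\bx\cdot\bx')=\cF(\bx)\cF(\bx')$. The flow and the fiberwise scalings fix $\Sigma$ pointwise, so $\cF$ is unchanged when a complex and its strip datum are transported by them.

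The groups in the introduction are
\[
HW(T^*_\bq\Sigma)=CF(T^1_\bq,T^0_\bq),\qquad HW(T^*\Sigma,\bq,\alpha,\bp_0)=CF(T^1_\bq,N).
\]
As in \cite{HTY,GRTY}, their products are defined by transporting the first factor by $\phi^1$, multiplying, and scaling the result from time $2$ back to time $1$. Coefficients in $V$ are introduced by applying $\otimes_{\AHA}V$, and the superscript $\varphi$ denotes the case $V=\varphi$.

\subsection{Triangles of small energy}
We need only two computations of the product.

\begin{lemma}\label{lem-leading}
Let $\bz$ be a set of $\kappa$ points which is a transverse generator of degree $0$ for each of the three pairs formed from $L_0,L_1,L_2$. Fix a $C^0$-bound for the strip data near $\bz$. Move the configurations and times defining the $L_i$ by a sufficiently small amount, possibly zero. Let $\bx,\by,\bz'$ be the generators near $\bz$ for $(L_0,L_1)$, $(L_1,L_2)$ and $(L_0,L_2)$. Then
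\[
\bx\cdot\by=\pm c^{2k}\bz'+(\text{terms of action less than }\cA(\bz')).
\]
If $L_2$ is $\Sigma$ or $N$, this means that the leading term of $\bx\cdot(\by\otimes\gamma)$ is $\pm c^{2k}\bz'\otimes\sigma\gamma$, where $\sigma$ is the short braid from $\bz'$ to $\by$. If the geodesics of $\bz$ miss $\star$, then $k=0$.
\end{lemma}
\begin{proof}
Choose small disjoint balls $B_i$ around the points $z_i$ of $\bz$, in which any two of the Lagrangians meet only at $z_i$. There is an $\epsilon>0$ such that a ball of radius $\epsilon$ centered on $\partial B_i$ meets at most one of the three Lagrangians. This persists after the move.

By the monotonicity lemma \cite{Sik}, a connected curve which is asymptotic to a point near $z_i$ and reaches $\partial B_i$ has $\int v^*\omega\ge\epsilon_0>0$. The proof of that lemma uses only the local isoperimetric inequality and the pointwise bound of area by a multiple of $v^*\omega$. So it applies to domain-dependent structures and to domains of any genus, and $\epsilon_0$ depends on $J_z$ only through a $C^0$-bound. We choose the data on the triangle subject to such a bound.

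The number $\cA(\bx)+\cA(\by)-\cA(\bz')$ vanishes before the move, so it is less than $\epsilon_0$ afterwards. By \eqref{eq-energy}, every component of a curve whose output has action at least $\cA(\bz')$ stays in one ball $B_i$. Only one point of $\bx$ lies in $B_i$, so the component has degree one over $D_2$. Thus the curve is a union of $\kappa$ disks, one in each ball, and its output is $\bz'$. All such curves have the same weight up to sign, with boundary $\sigma$. The exponent of $c$ is zero if the geodesics miss $\star$.

It remains to count the disks in $B_i$. Undo the move. The disks stay away from $\partial B_i$. No strip breaks off, since each pair of Lagrangians meets only once in $B_i$. So the signed count does not change. At the end the energy is zero, and the only disk is the constant one, which is regular. The count is $\pm1$.
\end{proof}

Let $L=\Sigma$ or $N$. To a generator $\bp$ for $(T^a_\bq,L)$ and a braid $\gamma$ from $\bp$ to $\bp_0$, assign the element of $\Pi(\bq,\bp_0)$ given by the geodesics of $\bp$ followed by $\pr(\gamma)$. In this way $CF(T^a_\bq,L)/\hbar$ has a $\Z[c^{\pm1}]$-basis indexed by $\Pi(\bq,\bp_0)$. For $L=N$ this is path lifting for the covering $\varpi_a$.

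\begin{lemma}[{compare \cite[Lemma 6.6]{HTY}}]\label{lem-mod}
Modulo $\hbar$, the product $CF(T^a_\bq,T^b_{\bq'})\otimes CF(T^b_{\bq'},L)\to CF(T^a_\bq,L)$ sends two basis elements to a unit multiple of the basis element indexed by their concatenation.
\end{lemma}
\begin{proof}
Curves with $\chi=\kappa$ are unions of $\kappa$ disks, so we may assume $\kappa=1$. The $2$-chain of a disk is a homotopy, so only the stated basis element occurs. Since $\pi_2(\Sigma)=0$, all disks have the same weight up to sign. Now move $\bq'$, carrying both input geodesics along, until they are the two parts of the output geodesic. For $L=\Sigma$ this means that $\bq'=\bq$ and the geodesic is constant. Throughout, each pair has exactly one intersection point in each homotopy class, and it is transverse. So no strip breaks off, and the signed count is constant. At the end the only disk is constant.
\end{proof}

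\subsection{The isomorphism of algebras}
If the geodesics of a generator $\bx$ of $CF(T^a_\bq,T^b_{\bq'})$ form a braid, we denote it by $[\bx]$.

\begin{proposition}\label{prop-F}
For all $\bq,\bq'$, all $a>b$ and every strip datum, $\cF$ is an isomorphism of $R$-modules. If $[\bx]$ is defined, then
\begin{equation}\label{eq-triangular}
\cF^{-1}[\bx]=\pm\bx+(\text{terms of action less than }\cA(\bx)).
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem-leading} to $(T^1_\bq,T^0_\bq,\Sigma)$ at $\bz=\bq$, with strip data close to one fixed structure. If two configurations are close enough to $\bq$, the generator $\bx$ given by the short geodesics between them satisfies $\cF(\bx)=\pm[\bx]$. After transport by the flow and by scaling, the same holds for any two times, with suitable strip data.

By compactness, any braid $\eta$ from $\bq$ to $\bq'$ is a product $[\bx_1]\cdots[\bx_n]$ of such short braids, with $n\ge2$. Place the intermediate configurations at decreasing times between $a$ and $b$. The product $\bx_1\cdots\bx_n$ can be formed with the given strip datum on the output, and $\cF(\bx_1\cdots\bx_n)=\pm\eta$. So $\cF$ is surjective. It is bijective modulo $\hbar$ by Lemma \ref{lem-mod}, hence injective by \eqref{eq-torsion} and Lemma \ref{lem-inj}.

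If $\eta=[\bx]$, take the $\bx_j$ to be consecutive pieces of the geodesics of $\bx$, at their own times. All the $\bx_j$ then consist of the same $\kappa$ points of $T^*\Sigma$. Lemma \ref{lem-leading}, with no move, and \eqref{eq-energy} show that $\bx_1\cdots\bx_n$ is $\pm\bx$ plus terms of smaller action.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm-algebra}:} The counts are finite by Proposition \ref{prop-finite}. The map $\cF$ is multiplicative and invariant under transport, so it is a homomorphism of algebras. It is bijective by Proposition \ref{prop-F}. \qed

\subsection{The isomorphism of modules}
Write $M^a(\bq)=CF(T^a_\bq,N)$, with the strip datum understood. Through $\cF^{-1}$, the product gives associative actions
\[
\BSk(\Sigma,\bq,\bq')\otimes M^b(\bq')\to M^a(\bq),\qquad a>b>0,
\]
which commute with the right action of $\AHA$. They do not depend on the strip datum of $(T^a_\bq,T^b_{\bq'})$. Indeed, inserting an intermediate time gives $\eta\cdot m=1\cdot(\eta\cdot m)$, and the right side does not involve that datum.

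The identity braid gives maps $M^b(\bq)\to M^a(\bq)$. They are injective by Lemmas \ref{lem-mod} and \ref{lem-inj}. They form a directed system over all times and strip data, and we let $M(\bq)$ be its union. Every braid from $\bq$ to $\bq'$ acts as an isomorphism $M(\bq')\to M(\bq)$.

Choose $r>0$ so that the normal geodesics of $\alpha$ of length at most $r$ fill an embedded collar which misses $\star$, and are the unique shortest paths from their endpoints to $\alpha$. A \emph{short pair} $(a,\bp)$ consists of a time $a>0$ and a configuration $\bp\subset N$ with $a|p|<r$ for all $p\in\bp$. Then $\varpi_a(\bp)$ is a configuration, and $\bp$ is the unique generator of least action in $M^a(\varpi_a\bp)$. We write $(\bp\otimes\gamma)_a$ for the corresponding elements of $M(\varpi_a\bp)$.

\begin{lemma}\label{lem-transport}
Let $(a(t),\bp(t))$, $t\in[0,1]$, be a path of short pairs. Let $\sigma$ be the braid $\bp(t)$ on $N$, and let $\eta$ be the braid $\varpi_{a(t)}\bp(t)$ on $\Sigma$. Then, for any strip data at the two endpoints,
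\begin{equation}\label{eq-transport}
\eta\cdot(\bp(1)\otimes\gamma)_{a(1)}=\pm(\bp(0)\otimes\sigma\gamma)_{a(0)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $(a,\bp)$ and $(b,\bp)$ be short pairs with $a>b$. The points of $\bp$ form a generator $\bx$ for $(T^a_{\varpi_a\bp},T^b_{\varpi_b\bp})$, whose geodesics form the braid $t\mapsto\varpi_t\bp$.

We claim that $\bx$ is the unique generator of least action. Follow the geodesics of any generator $\bx'$ by those of $\bp\in M^b(\varpi_b\bp)$. We get paths from $\varpi_a\bp$ to $\alpha$ of duration $a$, whose total energy is $\cA(\bx')$ plus a constant. Among all such paths the energy is minimized only by the normal geodesics with constant speed. These arise exactly when $\bx'=\bx$.

Now move $(a,\bp)$ and $(b,\bp)$ slightly and independently. The nearby generator, still called $\bx$, again has least action, so $\cF(\bx)=\pm[\bx]$ by \eqref{eq-triangular}. Apply Lemma \ref{lem-leading} with $L_2=N$. There are no terms of smaller action, so \eqref{eq-transport} holds for the evident path from the first moved pair to the second.

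With no move, this holds for arbitrary strip data. Hence $(\bp\otimes\gamma)_a$ is independent of the strip datum up to sign, and we may take all strip data close to one fixed structure. By compactness, any path of short pairs is homotopic to a concatenation of the paths just treated and their inverses. Finally, \eqref{eq-transport} is preserved by concatenation and inversion.
\end{proof}

Every pair $(a,\bp_0)$ is short, and $\varpi_a\bp_0=\bp_0$. By Lemma \ref{lem-transport} the elements $(\bp_0\otimes1)_a\in M(\bp_0)$ agree up to sign. Let $e$ be one of them.

\begin{lemma}\label{lem-equivariant}
For one of the two spin structures on $N$, we have $\iota(h)\cdot e=e\,h$ for all $h\in\AHA$.
\end{lemma}
\begin{proof}
For a braid $\sigma$ on $N$ based at $\bp_0$, Lemma \ref{lem-transport} gives $\iota(\sigma)\cdot e=\varepsilon(\sigma)\,e\sigma$ with $\varepsilon(\sigma)=\pm1$. Since $e\AHA$ is free of rank one, $\varepsilon$ is a character. Both $T_i$ and $\iota(T_i)$ satisfy $T-T^{-1}=\hbar$, so $\varepsilon(T_i)=1$. Changing the spin structure multiplies $\varepsilon(\sigma)$ by $-1$ raised to the total winding number of $\sigma$. This changes the sign of $\varepsilon(\rho)$, so $\varepsilon=1$ for one choice.
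\end{proof}

We use this spin structure from now on.

\vspace{.1in}
\noindent{\em Proof of Theorem \ref{thm-module}:} By Lemma \ref{lem-equivariant},
\[
\Theta\colon\BSk(\Sigma,\bq,\bp_0)\to M(\bq),\qquad\eta\mapsto\eta\cdot e,
\]
is a map of bimodules. It also commutes with the action of braids between different configurations. Fix $a>0$ and a strip datum. We show that $\Theta$ is an isomorphism onto $M^a(\bq)$.

The element $e$ is represented at arbitrarily small times, so the image of $\Theta$ lies in $M^a(\bq)$. The source is free by Proposition \ref{prop-F}, and $\Theta$ is injective by Lemmas \ref{lem-mod} and \ref{lem-inj}.

Let $\bp$ be a generator of $M^a(\bq)$ and let $\gamma$ be a braid from $\bp$ to $\bp_0$. Choose $b<a$ so small that $(b,\gamma(t))$ is a path of short pairs. By Lemma \ref{lem-transport}, $(\bp\otimes\gamma)_b$ lies in the image of $\Theta$ for the configuration $\varpi_b\bp$. The points of $\bp$ also form a generator $\bx$ for $(T^a_\bq,T^b_{\varpi_b\bp})$. Lemma \ref{lem-leading}, with no move, gives
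\[
\cF(\bx)\cdot(\bp\otimes\gamma)_b=\pm c^{2k}\,\bp\otimes\gamma+(\text{terms of action less than }\cA(\bp))
\]
in $M^a(\bq)$. The left side lies in the image of $\Theta$. By induction on the action, so does $\bp\otimes\gamma$. Thus $\Theta$ is an isomorphism onto $M^a(\bq)$, and $M^a(\bq)=M(\bq)$.

It remains to compare our action with the one defined by rescaling. The fiberwise scalings act on the modules $M(\bq)$, commute with the action of braids, and send $e$ to $\pm e$. They therefore act through a homomorphism $\mathbb R_{>0}\to\{\pm1\}$, which must be trivial. So the two actions on $M^1(\bq)$ agree. \qed

\vspace{.1in}
\noindent{\em Proof of Corollary \ref{cor-main}:} Part (1) follows from Theorem \ref{thm-module} and Lemma \ref{lem-induced}. On the torus, $\DAHA\otimes_{\AHA}\varphi$ is the polynomial representation; see \cite[Proposition 4.1]{GRTY}. Part (2) holds because $M^1(\bq)$ is by definition a free right $\AHA$-module. \qed

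\section{The polynomial representation of $\DAHA$}\label{sec-torus}

We now take $\Sigma=T^2=\mathbb R^2/\Z^2$, with coordinates $(x,y)$ and $\alpha=\{x=0\}$. We compute a Floer group between two conormal Lagrangians and deduce Theorem \ref{thm-pairing}.

\subsection{Parallel curves}
Choose distinct small numbers $x_i>0$ and $0<\epsilon<\min x_i$. Put
\[
\beta_i=\{x=x_i+\epsilon\cos2\pi y\},\qquad\beta=\beta_1\sqcup\dots\sqcup\beta_\kappa,\qquad K=\phi^1(T^*_\beta\Sigma).
\]
These curves lie in a collar of $\alpha$ which misses $\star$. Let $\Lambda=R[\lambda_1^{\pm1},\dots,\lambda_\kappa^{\pm1}]$. Give the $i$-th component of $K$ the rank one local system with holonomy $\lambda_i$, and include its parallel transport in the weights of curves.

We use the tuple $K$ as $L_0$; conormal tuples of this kind also occur in \cite{RT}. The sheets of a curve never meet along a tuple, so Propositions \ref{prop-found} and \ref{prop-finite} apply as they do for fibers. Configurations used together with $K$ are taken generic, so that their tuples are transverse to $K$ and $K$ contains no triple intersection point.

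The intersections of the $i$-th component of $K$ with $N$ are the horizontal segments from $\beta_i$ to $\alpha$ at heights $0$ and $\frac12$. Each homotopy class of paths from $\beta_i$ to $\alpha$ contains two of them. They are nondegenerate, with Morse indices $0$ and $1$.

Up to a shift, the degree of a chord is minus its Morse index \cite{APS}. Grade $K$ so that the shift is zero for $(K,T^b_\bq)$. It is then zero for $(K,N)$ as well. To see this, consider a constant triangle for $(K,T^b_\bq,N)$ at a minimizing segment. Its linearization splits into an $x$-part and a $y$-part. In each part, $K$ is tangent to a vertical line flowed for a time at least $1$. So the triangle has the same index as one formed by two fibers and $N$, namely $0$.

The complexes $CF(K,T^b_\bq)$ and $\mathcal C=CF(K,N)$ thus lie in degrees $\le0$, and their elements of degree $0$ are cocycles. For $\bk\in CF^0(K,T^b_\bq)$, the product gives a right $\AHA$-linear map $M(\bq)\to H^0(\mathcal C)$, and
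\begin{equation}\label{eq-assoc}
(\bk\cdot\bx)\cdot m=\bk\cdot(\cF(\bx)\cdot m).
\end{equation}

Choose $r'>0$ so that the normal geodesics of $\beta$ of length at most $r'$ fill disjoint collars which miss $\star$, and are the unique shortest paths from $\beta$ to their endpoints. Call $(b,\nu)\in(0,1)\times\prod_iT^*_{\beta_i}\Sigma$ \emph{short} if $(1-b)|\nu_i|<r'$ for all $i$. It determines the configuration $\bq(b,\nu)=\{\exp((1-b)\nu_i)\}$. The points $\phi^1(\nu_i)$ form the unique generator $\bk(b,\nu)$ of least action for $(K,T^b_{\bq(b,\nu)})$.

\begin{lemma}\label{lem-left}
Let $(b_t,\nu_t)$ be a path of short pairs with generic endpoints, and let $\eta$ be the braid $\bq(b_t,\nu_t)$. Let $h\in\Lambda^\times$ be the parallel transport along $\nu_t$. Then
\[
\bk(b_0,\nu_0)\cdot(\eta\cdot m)=\pm h\;\bk(b_1,\nu_1)\cdot m
\]
in $H^0(\mathcal C)$, for all $m\in M(\bq(b_1,\nu_1))$.
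\end{lemma}
\begin{proof}
Let $(b,\nu)$ and $(b',\nu)$ be short with $b>b'$, and move them slightly to generic pairs $(b_0,\nu_0)$ and $(b_1,\nu_1)$. Let $\bx$ be the generator from $\bq(b_0,\nu_0)$ to $\bq(b_1,\nu_1)$ near the normal geodesics. The energy comparison in the proof of Lemma \ref{lem-transport}, applied to paths starting on $\beta$, shows that $\bx$ has least action. So $\cF(\bx)=\pm[\bx]$. Lemma \ref{lem-leading} gives $\bk(b_0,\nu_0)\cdot\bx=\pm h\,\bk(b_1,\nu_1)$, since there is no generator of smaller action and the disks counted have short boundary on $K$. By \eqref{eq-assoc} the lemma holds for this step.

A general path is homotopic to a concatenation of such steps and their inverses. At the intermediate pairs we take strip data close to one fixed structure. The moves in the first and last steps can be as small as the strip data at the endpoints require.
\end{proof}

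Fix a generic short pair, with configuration $\bq$ and generator $\bk$. Let $Y_i$ be the braid in which the $i$-th point of $\bq$ goes once around the collar of $\beta_i$. These concentric loops are the standard commuting elements of the annular braid group. We number and orient the $\beta_i$, and join $\bq$ to $\bp_0$ by a braid in the collar of $\alpha$, so that they become the elements $Y_i\in\DAHA$ of \cite{MS,GRTY}. This braid and Theorem \ref{thm-module} identify $M(\bq)$ with $\DAHA$.

By Lemma \ref{lem-left}, $\bk\cdot(Y_im)=\pm\lambda_i\,\bk\cdot m$. Changing the spin structure on the $i$-th component of $K$ changes the sign. We choose it so that
\begin{equation}\label{eq-Y}
\bk\cdot(Y_im)=\lambda_i\,\bk\cdot m .
\end{equation}

\begin{proposition}\label{prop-H0}
The map $\tau\colon\DAHA\to H^0(\mathcal C)$, $m\mapsto\bk\cdot m$, is an isomorphism of $(\Lambda,\AHA)$-bimodules, where $\lambda_i$ acts on $\DAHA$ as left multiplication by $Y_i$.
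\end{proposition}
\begin{proof}
It is a map of bimodules by \eqref{eq-Y}. The space of short pairs is connected. So by Lemma \ref{lem-left} the image of $\tau$ contains $\bk(b,\nu)\cdot m$ for every generic short pair and every $m$.

Let $\bz$ be a generator of $\mathcal C$ of degree $0$, and put $\nu=\phi^{-1}(\bz)$. For $b$ close to $1$ the pair $(b,\nu)$ is short, and $\bz$ is a transverse generator of degree $0$ for each pair among $K$, $T^b_{\bq(b,\nu)}$ and $N$. Move $\nu$ to a generic position and apply Lemma \ref{lem-leading}. For every $\gamma$, it shows that $\bz\otimes\gamma$ lies in the image of $\tau$ up to terms of degree $0$ and smaller action. By induction on the action, $\tau$ is surjective.

For injectivity, regard $\tau$ as a chain map $M(\bq)\to\mathcal C$. We claim that it is a quasi-isomorphism modulo $\hbar$. First let $\kappa=1$, and put $D=\Z[c^{\pm1},\lambda^{\pm1},Y^{\pm1}]$, with $Y$ acting on the right. Both sides split according to homotopy classes of paths ending on $\alpha$. In one class, the source is free of rank one over $\Z[c^{\pm1},Y^{\pm1}]$, and the target is a complex $D\xrightarrow{\,d\,}D$ with $d\in D$.

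On this summand of the source, left multiplication by $Y$ equals right multiplication by $c^{2n}Y$ for some $n$. By surjectivity and Lemma \ref{lem-left}, an irreducible element $\lambda\pm c^{2n}Y$ annihilates $D/(d)$. So $d$ divides it. Setting $c=\lambda=Y=1$ and reducing modulo $2$ gives the ordinary Floer complex in this class. By \cite{APS} its homology is that of the corresponding component of the space of paths from $\beta$ to $\alpha$, which is nonzero. Hence $d$ is not a unit, and it is a unit multiple of $\lambda\pm c^{2n}Y$. It follows that the target has cohomology only in degree $0$, free of rank one over $\Z[c^{\pm1},Y^{\pm1}]$. The surjection $\tau$ onto it is an isomorphism.

For general $\kappa$, only unions of disks contribute modulo $\hbar$. So, up to signs, $\tau$ modulo $\hbar$ is a direct sum over permutations of tensor products of the one-strand maps for $\beta_1,\dots,\beta_\kappa$. All these complexes are bounded and free over $\Z[c^{\pm1}]$, and the claim follows.

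By the five lemma, $\tau$ is a quasi-isomorphism modulo $\hbar^n$ for every $n$. If $\tau(m)$ is a coboundary, then $m\in\bigcap_n\hbar^nM(\bq)=0$.
\end{proof}

\subsection{Cherednik's inner product}
We now extend scalars to $\Q(s,c)$ and specialize the $\lambda_i$ to nonzero elements of this field. Put
\[
HW^0(\beta_\lambda,\bq)=H^0\big(\lambda\otimes_\Lambda CF(K,T^b_\bq)\big),\qquad HW^0(\beta_\lambda,\alpha)^\varphi=H^0\big(\lambda\otimes_\Lambda\mathcal C\otimes_{\AHA}\varphi\big).
\]

We recall the following facts from \cite[Section 3.3]{Ch} and \cite{Mac}, in the conventions of \cite[Section 4]{GRTY}.
\begin{enumerate}
\item The space $P_\kappa=\Q(s,c)[X_1^{\pm1},\dots,X_\kappa^{\pm1}]$ has a basis of joint eigenvectors $E_\mu$, $\mu\in\Z^\kappa$, of the $Y_i$, with distinct joint eigenvalues. We have $E_0=1$ and $Y_i\cdot1=s^{\kappa+1-2i}$.
\item The $E_\mu$ are pairwise orthogonal, $\langle E_\mu,E_\mu\rangle\neq0$, and $\langle1,1\rangle=1$.
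\item The form $\langle f,g\rangle$ is linear in $f$, and $\langle f,g\rangle=\langle g^*f,1\rangle$.
\end{enumerate}

\vspace{.1in}
\noindent{\em Proof of Theorem \ref{thm-pairing}:} Since $\mathcal C$ lies in degrees $\le0$, the group $H^0(\mathcal C)$ is a cokernel, and its formation commutes with tensor products. Proposition \ref{prop-H0} gives
\[
HW^0(\beta_\lambda,\alpha)^\varphi\cong\lambda\otimes_\Lambda\DAHA\otimes_{\AHA}\varphi=P_\kappa\Big/\sum_i(Y_i-\lambda_i)P_\kappa ,
\]
with $\bk\cdot f$ corresponding to the class of $f$. By (1), the quotient is zero unless $\lambda$ is the eigenvalue of some $E_\mu$. In that case it is a line spanned by $E_\mu$, and all other basis vectors map to zero. By (2),
\[
\bk\cdot f=\frac{\langle f,E_\mu\rangle}{\langle E_\mu,E_\mu\rangle}\;\bk\cdot E_\mu .
\]
For $\mu=0$, this formula, \eqref{eq-assoc} and (3) give
\[
(\bk\cdot g^*)\cdot f=\bk\cdot(g^*f)=\langle g^*f,1\rangle\,\bk\cdot1=\langle f,g\rangle\,\bk\cdot1 ,
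\]
as claimed. \qed

\begin{thebibliography}{HKTY26}

\bibitem[APS08]{APS} A. Abbondandolo, A. Portaluri and M. Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. \textbf{4} (2008), 263--293.

\bibitem[AS06]{AS} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem[AS10]{AbS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[Che05]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge University Press, 2005.

\bibitem[CHT20]{CHT} V. Colin, K. Honda and Y. Tian, \emph{Applications of higher-dimensional Heegaard Floer homology to contact topology}, arXiv:2006.05701.

\bibitem[DW18]{DW} A. Doan and T. Walpuski, \emph{Castelnuovo's bound and rigidity in almost complex geometry}, arXiv:1809.04731.

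\bibitem[ES19]{ES1} T. Ekholm and V. Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem[ES22]{ES2} T. Ekholm and V. Shende, \emph{Ghost bubble censorship}, preprint 2022.

\bibitem[Eti17]{Et} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. \textbf{17} (2017), 635--666.

\bibitem[GRTY25]{GRTY} Y. Gao, E. Reisin-Tzur, Y. Tian and T. Yuan, \emph{Higher-dimensional Heegaard Floer homology and the polynomial representation of double affine Hecke algebras}, arXiv:2511.06436.

\bibitem[HKTY25]{HKTY1} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Morse theory of loop spaces and Hecke algebras}, arXiv:2503.07543.

\bibitem[HKTY26]{HKTY2} K. Honda, R. Krutowski, Y. Tian and T. Yuan, \emph{Obstructions to smoothing orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

\bibitem[HTY26]{HTY} K. Honda, Y. Tian and T. Yuan, \emph{Higher-dimensional Heegaard Floer homology and Hecke algebras}, J. Eur. Math. Soc. \textbf{28} (2026), 1661--1694. Numbering as in arXiv:2202.05593.

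\bibitem[Mac03]{Mac} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. \textbf{157}, Cambridge University Press, 2003.

\bibitem[MS21]{MS} H. Morton and P. Samuelson, \emph{DAHAs and skein theory}, Comm. Math. Phys. \textbf{385} (2021), 1655--1693.

\bibitem[Rei23]{RT} E. Reisin-Tzur, \emph{A Floer-theoretic interpretation of the polynomial representation of the double affine Hecke algebra}, arXiv:2309.07824.

\bibitem[Sik94]{Sik} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem[TY25]{TY} Y. Tian and T. Yuan, \emph{An example of higher-dimensional Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{25} (2025), 1877--1896.

\bibitem[Zha26]{Zh} Z. Zhang, \emph{Area bounds for the genus and total curvature of simple pseudoholomorphic curves}, arXiv:2611.39204.

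\end{thebibliography}

\end{document}
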